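\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\sing}{\mathfrak{S}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{openproblem}[theorem]{Open Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Sums of Two Niven Numbers: \\ an Approach via the Carry Automaton}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A base-$g$ Niven number is a positive integer divisible by the sum of its base-$g$ digits. Thomas recently showed that, for $g\ge 3$, every sufficiently large integer is a sum of three Niven numbers. This left open whether two are enough, and it did not cover base $2$.

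By counting the runs of an automaton that guesses the summands and remembers the carry, we prove that in every base $g\ge 2$, every sufficiently large integer $N$ is a sum of two Niven numbers. The number two is best possible.

We also show that $N$ has $\gg N/((\log N)^2\log\log\log N)$ representations, that the exponent of the triple logarithm cannot be lowered, and that an asymptotic formula of Ingham's type holds for almost all $N$.
\end{abstract}

\section{Introduction}

Three things meet in this paper: (i) an additive problem with only two summands; (ii) a set of integers defined by a condition on digits; and (iii) a finite automaton that performs addition. One consequence is that every large integer splits into two parts, each divisible by the sum of its own decimal digits.

A set of positive integers is an {\it asymptotic basis of order $h$} if all but finitely many positive integers are sums of at most $h$ of its elements. For a set of density zero, order $2$ is often far harder to reach than order $3$. The primes are the familiar example: Vinogradov handled three summands in 1937, but the circle method treats two summands only for almost all even integers.

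The set we study is about as dense as the primes. Write $s(n)$ for the sum of the base-$g$ digits of $n$. A positive integer $n$ is a {\it Niven number}, or {\it harshad number}, if $s(n)\mid n$. Kennedy and Cooper \cite{KC} showed that the decimal Niven numbers have density zero. De Koninck, Doyon, \& K\'atai \cite{DDK}, and independently Mauduit, Pomerance, \& S\'ark\"ozy \cite{MPS}, proved that the number of Niven numbers up to $x$ is
\begin{equation}
(1+o(1))\,\frac{Gx}{\kappa(x)},\qquad\text{where}\quad
\kappa(x)=\frac{(g-1)\log x}{2\log g},\quad
G=\frac1{g-1}\sum_{j=1}^{g-1}\gcd(j,g-1).
\label{count}
\end{equation}
Pairs of consecutive Niven numbers were counted in \cite{twin}.

Sanna \cite{Sanna} proved that the Niven numbers form an additive basis, assuming Hooley's form of the generalized Riemann hypothesis. Thomas \cite{Thomas} then used the circle method to prove, unconditionally, that they form an asymptotic basis of order $3$ for every $g\ge3$. To our knowledge this is the best earlier result. The count \eqref{count} suggests that the true order is $2$, which is the analogue for Niven numbers of Goldbach's conjecture. We prove this for all $g\ge2$.

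Our starting point is the method that Rajasekaran, Shallit, \& Smith \cite{RSS} introduced for sums of palindromes. A nondeterministic machine reads the digits of $N$, guesses the digits of the summands, and stores the carry. The additive theorem then becomes the statement that the machine accepts every input. Such a statement concerns each $N$ separately, so there is no exceptional set, and two summands are no worse than three.

We combine this with two older ideas. The equidistribution in residue classes of integers with a fixed digit sum is due to Mauduit and S\'ark\"ozy \cite{MS}, and Proposition~\ref{resa} below is a version for pairs with a prescribed sum. Products of small matrices that follow a carry are a standard tool in the study of $s(n+t)-s(n)$; see, e.g., \cite{Bes,SW}.

Section~\ref{problem} fixes notation and states the main theorem. Section~\ref{model} describes the automaton and the one property of it that we need. Section~\ref{runs} turns this property into estimates that are uniform in $N$, and Section~\ref{proof} proves the main theorem. Section~\ref{variations} treats integers with few representations, and then typical integers. Sections~\ref{future} and~\ref{moral} contain open problems and a closing comment.

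\section{The sum-of-Niven-numbers problem}
\label{problem}

Fix a base $g\ge2$. The first binary Niven numbers are
$$1,2,4,6,8,10,12,16,18,20,21,24,32,34,36,40,42,\ldots;$$
this is sequence A049445 in the OEIS, and the decimal analogue is A005349. Let $R(N)$ be the number of ordered pairs $(a,b)$ of Niven numbers with $a+b=N$.

We write $e(x)=\exp(2\pi ix)$, and $\|x\|$ for the distance from $x$ to the nearest integer. The letter $p$ denotes a prime and $v_p$ the $p$-adic valuation, while $\varphi$ is Euler's function and $\sigma$ is the sum of divisors. Implied constants may depend on $g$. So may $\gamma$, a positive constant that can change from line to line. We often use the congruence $s(n)\equiv n\pmod{g-1}$.

\begin{theorem}
For each $g\ge2$ there are computable constants $C>0$ and $N_0$ such that
$$R(N)\ \ge\ \frac{C\,N}{(\log N)^2\,\log\log\log N}\qquad\text{for all } N\ge N_0 .$$
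\label{main}
\end{theorem}

\begin{corollary}
In every base $g\ge2$, the Niven numbers form an asymptotic basis of order $2$. Moreover, every positive integer is a sum of boundedly many Niven numbers.
\end{corollary}

\begin{proof}
Theorem~\ref{main} gives $R(N)>0$ for $N\ge N_0$. A smaller $N$ is a sum of fewer than $N_0$ copies of the Niven number $1$.
\end{proof}

\begin{remark}
The order $2$ is optimal, by \eqref{count}. Small exceptions can occur: $15$ is not a sum of one or two binary Niven numbers.
\end{remark}

\section{Choosing a machine model}
\label{model}

No finite automaton recognizes the Niven numbers. Indeed, an automatic set of density zero has $O(x^{1-\delta})$ elements up to $x$ for some $\delta>0$ \cite{Cobham}, and this is incompatible with \eqref{count}. So we give the automaton only the task of adding, and we record digit sums and residues as weights on its transitions. The universality test of \cite{RSS} is replaced by a property of all inputs of length five.

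The automaton has two states, the carries $0$ and $1$. It reads the digits of $N$ from the least significant end. For digits $d,x,y\in\{0,\ldots,g-1\}$, it has a transition from $c$ to $c'$ on input $d$, with label $(x,y)$, exactly when
\begin{equation}
x+y+c=d+gc'.
\label{trans}
\end{equation}
State $0$ is the initial state and the only accepting state. The accepting runs on $N$ correspond bijectively to the pairs $(a,b)$ of nonnegative integers with $a+b=N$; the $x$'s are the digits of $a$ and the $y$'s are those of $b$. Given $c$, $d$ and $x$, exactly one pair $(y,c')$ satisfies \eqref{trans}. Hence an input of length $n$ has exactly $g^n$ runs from each state.

Call a transition {\it free} if $1\le x+y\le 2g-3$. In that case there are two labels $(x_0,y_0)$ and $(x_0+1,y_0-1)$ with the same sum as $(x,y)$. We call them the {\it low} and the {\it high} label. Either may replace $(x,y)$ in a run without changing any state.

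\begin{lemma}
Fix a starting state and an input of length $5$, with positions $0,\ldots,4$ in the order of reading. For some $f\in\{0,1\}$, one of the following holds:
\begin{itemize}
\item[(a)] some run is free at positions $f$ and $f+1$; or
\item[(b)] $g=2$, some run is free at positions $f$ and $f+2$, and some run is free at positions $f$ and $f+3$.
\end{itemize}
\label{free}
\end{lemma}

\begin{proof}
Let $g\ge3$. From any state $c$ and on any digit $d$ there is a free transition. If $d-c\ge1$, take $x+y=d-c$. Otherwise take $x+y=d-c+g$, which is $g-1$ or $g$. So (a) holds with $f=0$.

Let $g=2$. By parity, the transitions from $c$ on $d$ are free if $c\ne d$, and are not free if $c=d$. In the second case $x=y=c'$, and both values of $c'$ are available. So after a position that is not free, we may choose whether the next position is free.

In particular we can make position $f$ free for some $f\in\{0,1\}$. If position $f+1$ is then free, (a) holds. If it is not, we can make position $f+2$ free. We can also make position $f+2$ not free and position $f+3$ free. This is (b).
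\end{proof}

\section{Restating the problem in terms of weighted runs}
\label{runs}

Let $N$ have $L$ digits, so that $g^{L-1}\le N<g^L$. For real $\alpha,\beta,\theta$ put
$$T(\alpha,\beta,\theta)=\sum_{\substack{a,b\ge0\\ a+b=N}}e\bigl(\alpha s(a)+\beta s(b)+\theta a\bigr).$$
Starting at the least significant end, cut the digits of $N$ into $J=\lfloor L/5\rfloor$ {\it blocks} of length $5$, numbered $0,\ldots,J-1$, and a remainder. A run on block $j$ with labels $(x_0,y_0),\ldots,(x_4,y_4)$ has {\it phase}
$$\Phi=\sum_{i=0}^4\bigl(\alpha x_i+\beta y_i+\theta g^{5j+i}x_i\bigr).$$

\begin{lemma}
Let $\delta_0,\ldots,\delta_{J-1}\ge0$. Suppose that for each $j$ and each starting state there are two runs on block $j$ that end in the same state, and whose phases satisfy $\|\Phi-\Phi'\|\ge\delta_j$. Then
$$|T(\alpha,\beta,\theta)|\le gN\exp\Bigl(-8g^{-5}\sum_j\delta_j^2\Bigr).$$
\label{contract}
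\end{lemma}

\begin{proof}
Let $M_j$ be the $2\times2$ matrix whose $(c,c')$ entry is the sum of $e(\Phi)$ over the runs on block $j$ from $c$ to $c'$. Define $M'$ likewise for the remainder. Then $T$ is the $(0,0)$ entry of $M_0\cdots M_{J-1}M'$.

As a norm, use the largest sum of absolute values in a row; it is submultiplicative. The norm of $M'$ is at most $g^{L-5J}$. Each row of $M_j$ contains $g^5$ terms of modulus $1$, and the two given runs contribute to the same entry. Since
$$|e(\Phi)+e(\Phi')|=2\cos(\pi\|\Phi-\Phi'\|)\le2-8\|\Phi-\Phi'\|^2,$$
the norm of $M_j$ is at most $g^5-8\delta_j^2$. Multiply these bounds and use $g^L\le gN$.
\end{proof}

Let $B(N)$ be the number of blocks whose digits, in the order of reading, are $1,0,1,1,1$. Part (c) of the next result is needed only in Section~\ref{typical}.

\begin{proposition}
The following bounds hold uniformly in $N$ and in all the parameters. Here $t$ is a nonnegative integer.
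\begin{itemize}
\item[(a)] $T(\alpha,\beta,\theta)\ll N\exp\bigl(-\gamma\sum_{j<J}\|(g-1)g^{5j+1}\theta\|^2\bigr)$.
\item[(b)] If $g^t\theta\in\Z$ and $t\le L/2$, then $T(\alpha,\beta,\theta)\ll N\exp\bigl(-\gamma L\|\alpha-\beta\|^2\bigr)$.
\item[(c)] If $g^t\theta\in\Z$, then $T(\beta,\beta,\theta)\ll N\exp\bigl(-\gamma(B(N)-t)\|(g-1)\beta\|^2\bigr)$.
\end{itemize}
\label{three}
\end{proposition}

\begin{proof}
In each case we supply the pairs of runs required by Lemma~\ref{contract}.

(a) Put $\psi=g^{5j}\theta$. Suppose a run on block $j$ is free at positions $i<i'$. Compare the variant that is high at $i$ and low at $i'$ with the variant that is low at $i$ and high at $i'$. They have the same states, the same sum of $x$'s and the same sum of $y$'s. So their phases differ by $(g^{i'}-g^i)\psi$.

In case (a) of Lemma~\ref{free} this difference is $(g-1)g^f\psi$, whose distance from $\Z$ is at least $\|(g-1)g\psi\|/g$. In case (b) we obtain the two differences $3\cdot2^f\psi$ and $7\cdot2^f\psi$. As $7-2\cdot3=1$, one of them is at distance at least $\|2^f\psi\|/3\ge\|2\psi\|/6$ from $\Z$. In both cases we may take $\delta_j=\|(g-1)g\psi\|/(3g)$.

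(b) By Lemma~\ref{free}, some run on block $j$ is free at some position $i$. Changing its label there from low to high changes the phase by $\alpha-\beta+g^{5j+i}\theta$. So we may take $\delta_j=\|\alpha-\beta\|$ whenever $5j\ge t$. There are at least $L/10-2$ such blocks.

(c) On the input $1,0,1,1,1$, from either state, there is a run whose next five states are $0,0,0,0,0$, and another whose next five states are $0,1,0,0,0$. Summing \eqref{trans} over the block shows that their values of $\sum_i(x_i+y_i)$ differ by $g-1$. So we may take $\delta_j=\|(g-1)\beta\|$ for each such block with $5j\ge t$.
\end{proof}

From now on, $(a,b)$ is chosen uniformly from the $N+1$ pairs with $a+b=N$. We write
$$S_1=s(a),\qquad S_2=s(b),\qquad S=(S_1,S_2),\qquad K=S_1+S_2 .$$
Thus $S_1,S_2<gL$ and $K\equiv N\pmod{g-1}$. The next result says that prescribing both digit sums creates no bias in $a$, except modulo $g-1$ and powers of $g$.

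\begin{proposition}
Let $m$ be a positive multiple of $g-1$, and let $q\ge1$ be coprime to $g$. For all integers $k_1,k_2,r$,
$$\Prob\bigl(S=(k_1,k_2),\ a\equiv r \bmod mq\bigr)=\frac1q\,\Prob\bigl(S=(k_1,k_2),\ a\equiv r\bmod m\bigr)+O\bigl(e^{-\gamma L/\log(2mq)}\bigr).$$
\label{resa}
\end{proposition}

\begin{proof}
By orthogonality, the left side equals
$$\frac1{mq}\sum_{h\bmod mq}e\Bigl(-\frac{hr}{mq}\Bigr)\int_0^1\!\!\int_0^1\frac{T(\alpha,\beta,h/(mq))}{N+1}\,e(-\alpha k_1-\beta k_2)\,d\alpha\,d\beta .$$
The terms with $q\mid h$ give the main term.

Suppose $q\nmid h$, and put $\xi_j=(g-1)g^{5j+1}h/(mq)$. No $\xi_j$ is an integer, because $g-1\mid m$ and $\gcd(q,g)=1$. Hence $\|\xi_j\|\ge1/(mq)$ for all $j$. As long as $\|\xi_j\|<1/(2g^5)$, we have $\|\xi_{j+1}\|=g^5\|\xi_j\|$. So any $\lceil\log_2(mq)\rceil+1$ consecutive indices include one with $\|\xi_j\|\ge1/(2g^5)$. Therefore $\sum_{j<J}\|\xi_j\|^2\ge\gamma L/\log(2mq)-O(1)$, and Proposition~\ref{three}(a) bounds the remaining terms.
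\end{proof}

We have little control over $K$, which for some $N$ takes only one value. However, once $K$ is given, $S_1$ is well distributed.

\begin{proposition}
Let $u\mid g^t$ with $t\le L/2$, and let $\mathcal E$ be an event of the form $\{K=k,\ a\equiv r\bmod u\}$. Let $D$ and $Z$ be coprime positive integers with $Z\le2gL$. For every integer $r'$,
$$\Prob\bigl(\mathcal E,\ S_1\equiv r'\bmod D,\ \gcd(S_1,Z)=1\bigr)=\Bigl(\frac{\varphi(Z)}{DZ}+O(L^{-1/4})\Bigr)\Prob(\mathcal E)+O\bigl(e^{-\gamma L^{1/3}}\bigr).$$
\label{ress}
\end{proposition}

\begin{proof}
For any modulus $D'$ and any $r''$ we have
$$\Prob(\mathcal E,\ S_1\equiv r''\bmod D')=\frac1{D'}\sum_{h\bmod D'}e(-hr''/D')\,\E\bigl[1_{\mathcal E}\,e(hS_1/D')\bigr].$$
The term $h=0$ gives $\Prob(\mathcal E)/D'$. At most $2D'L^{-1/3}$ nonzero residues $h$ satisfy $\|h/D'\|\le L^{-1/3}$, and together they contribute at most $2L^{-1/3}\Prob(\mathcal E)$ in absolute value.

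For the other $h$, expand $1_{\mathcal E}$ by orthogonality. This expresses the expectation as an average of the quantities $T(\beta+h/D',\beta,h'/u)/(N+1)$, over $\beta\in[0,1]$ and $h'\bmod u$, with coefficients of modulus $1$. By Proposition~\ref{three}(b) it is $O(e^{-\gamma L^{1/3}})$. Hence
$$\Prob(\mathcal E,\ S_1\equiv r''\bmod D')=\bigl(1/D'+O(L^{-1/3})\bigr)\Prob(\mathcal E)+O\bigl(e^{-\gamma L^{1/3}}\bigr).$$
Apply this with $D'=Df$ for each $f\mid Z$, and use M\"obius inversion. The number of divisors of $Z$ is $O(L^{1/12})$.
\end{proof}

\section{Proving Theorem~\ref{main}}
\label{proof}

We first pick digit sums for which the two divisibility conditions are compatible. We then show that these digit sums are common.

\begin{proof} (of Theorem~\ref{main})

For each $k\ge1$, choose a residue $r_k$ modulo $g^2$ as follows.
\begin{itemize}
\item For each odd prime $p\mid g$, require $r_k\not\equiv0$ and $r_k\not\equiv k\pmod p$.
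\item If $g$ and $k$ are even, require $r_k$ to be odd.
\item If $g$ is even and $k$ is odd, require $r_k\equiv2\pmod4$.
\end{itemize}
The Chinese remainder theorem provides such a residue. Let $Z_k$ be the largest divisor of $k$ that is coprime to $g$. Call a pair $(k_1,k_2)$ with $0\le k_1,k_2<gL$ {\it good} if its sum $k$ is positive and
$$k\equiv N\bmod{(g-1)},\qquad k_1\equiv r_k\bmod{g^2},\qquad\gcd(k_1,Z_k)=1 .$$

Let $(k_1,k_2)$ be good. Then $k_2$ is coprime to $g$. Also $k_1=uk_1'$, where $u\in\{1,2\}$ divides $g$ and $k_1'$ is coprime to $g$. In particular $k_1,k_2\ge1$. A prime dividing both $k_1$ and $k_2$ would divide $k$ but not $g$, and so would divide $Z_k$. Hence $\gcd(k_1,k_2)=1$. Now consider the system
\begin{equation}
a\equiv0\bmod g,\qquad a\equiv k_1\bmod{(g-1)},\qquad a\equiv0\bmod{k_1'},\qquad a\equiv N\bmod{k_2}.
\label{system}
\end{equation}
The only pairs of moduli that can share a factor are $(g-1,k_1')$ and $(g-1,k_2)$. The congruences for the first pair are compatible because $k_1'\mid k_1$. Those for the second pair are compatible because $N-k_1\equiv k_2\pmod{g-1}$. So \eqref{system} defines one residue class $r$ modulo $mq$, where
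$$m=g(g-1),\qquad q=\frac{\lcm(g-1,k_1'k_2)}{g-1}\le(gL)^2,\qquad\gcd(q,g)=1 .$$

If $S=(k_1,k_2)$ and $a\equiv r\pmod{mq}$, then $k_1\mid a$ and $k_2\mid b$, so $a$ and $b$ are Niven numbers. When $S_1=k_1$, the condition $a\equiv r\pmod m$ says only that $g\mid a$. Apply Proposition~\ref{resa} and sum over the $O(L^2)$ good pairs. This gives
\begin{equation}
\frac{R(N)}{N+1}\ \ge\ \frac{\Prob(g\mid a,\ S\text{ is good})}{(gL)^2}-O\bigl(L^2e^{-\gamma L/\log L}\bigr).
\label{lower}
\end{equation}

Let $\mathcal E_k=\{K=k,\ g\mid a\}$ for $1\le k\le2gL$. Then $\sum_k\Prob(\mathcal E_k)=\Prob(g\mid a)\ge1/g$, and $\mathcal E_k$ is empty unless $k\equiv N\pmod{g-1}$. Proposition~\ref{ress}, with $D=g^2$ and $Z=Z_k$, yields
$$\Prob(g\mid a,\ S\text{ is good})=\sum_k\Bigl(\frac{\varphi(Z_k)}{g^2Z_k}+O(L^{-1/4})\Bigr)\Prob(\mathcal E_k)+O\bigl(Le^{-\gamma L^{1/3}}\bigr).$$
By the classical lower bound for Euler's function, $\varphi(Z)/Z\gg1/\log\log L$ for all $Z\le2gL$. So the probability is $\gg1/\log\log L$ when $L$ is large. Insert this in \eqref{lower} and use $L\asymp\log N$. Every constant in the argument is computable.
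\end{proof}

\section{Variations on the problem}
\label{variations}

By \eqref{count}, the average order of $R(N)$ is a constant times $N/(\log N)^2$. We now show that the extra factor in Theorem~\ref{main} reflects a real obstruction, and we find the size of $R(N)$ for typical $N$.

\subsection{Integers with few representations}

\begin{theorem}
For every $g\ge2$ and $\varepsilon>0$ there are infinitely many $N$ with
$$R(N)\le\frac{N}{(\log N)^2\,(\log\log\log N)^{1-\varepsilon}} .$$
\label{few}
\end{theorem}

\begin{proof}
We use inputs on which the automaton can never carry. We may assume $\varepsilon<1$.

Fix an odd squarefree $M$ with $\varphi(M)/M<\varepsilon/2$. The prime $2$ is totally ramified in $\Q(2^{1/M})$ and unramified in the $M$th cyclotomic field. So the splitting field of $X^M-2$ has degree $M\varphi(M)$, and its Galois group acts on the roots as the full affine group of $\Z/M\Z$. A proportion $\varphi(M)/M$ of these affine maps have a fixed point: check this for $M$ prime, and use the Chinese remainder theorem. Let $\mathcal P$ be the set of primes $p>gM$ modulo which $2$ is not an $M$th power. By Chebotarev's theorem, $\mathcal P$ has density $1-\varphi(M)/M>1-\varepsilon/2$.

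For large $z$, put
$$k=\Bigl(\prod_{p\in\mathcal P,\ p\le z}p\Bigr)^{\varphi(M(g-1))},\qquad n=\frac{k-1}{g-1},\qquad N=2g^n-1 .$$
By Euler's theorem, $n$ is an integer divisible by $M$. So $2$ is an $M$th power modulo every prime factor of $N$, and $\gcd(k,N)=1$. Also $\gcd(k,g)=1$ and $L=n+1\asymp k$. Since $\log k\ll_M z$, for large $z$ we have
$$\varphi(k)/k\le(\log z)^{-1+\varepsilon/2}\ll(\log\log L)^{-1+\varepsilon/2}.$$
It therefore suffices to prove that $R(N)\ll NL^{-2}\varphi(k)/k$.

The expansion of $N$ is a $1$ followed by $n$ copies of the digit $g-1$. The automaton cannot leave state $0$ on the digit $g-1$. Hence every accepting run stays in state $0$, and $K=s(N)=k$. If $a$ and $b$ are Niven numbers, then $\gcd(S_1,S_2)$ divides both $k$ and $N$, so it equals $1$. The last $n$ digits of $a$ are independent and uniform, and the same is true of $b$. By Hoeffding's inequality, $\Prob(\min(S_1,S_2)<k/4)\ll e^{-\gamma L}$.

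Fix coprime $k_1,k_2\ge k/4$ with sum $k$. Let $u_i$ be the largest divisor of $k_i$ composed of primes dividing $g$. Put $u=u_1u_2$ and $v=k_1k_2/u$. For the Niven pairs with $S=(k_1,k_2)$, the number $a$ lies in a single class modulo $\lcm(k_1k_2,g-1)=mq$, where
$$m=(g-1)u,\qquad q=v/\gcd(v,g-1)\gg L^2/u .$$
By Proposition~\ref{resa}, these pairs have probability
$$\ll uL^{-2}\,\Prob\bigl(S=(k_1,k_2),\ u_1\mid a,\ u_2\mid b\bigr)+e^{-\gamma L/\log L}.$$
Summing over $(k_1,k_2)$ gives
$$\frac{R(N)}N\ll\frac1{L^2}\sum_{u_1,u_2}u_1u_2\,\Prob\bigl(u_1\mid a,\ u_2\mid b,\ u_1\mid S_1,\ u_2\mid S_2,\ \gcd(S_1,k)=1\bigr)+e^{-\gamma L/\log L}.$$
The sum is over coprime $u_1,u_2\le k$ composed of primes dividing $g$, so it has $(\log L)^{O(1)}$ terms.

In each term, $u=u_1u_2$ divides $g^t$ for some $t\ll\log L$. The first two conditions put $a$ in one class modulo $u$, an event of probability $1/u$. The next two put $S_1$ in one class modulo $u$, because $S_2=k-S_1$. By Proposition~\ref{ress} with $D=u$ and $Z=k$, the term equals $\varphi(k)/(ku)+O(L^{-1/4})$. The sum of $1/(u_1u_2)$ is bounded, and $(\log L)^{O(1)}L^{-1/4}=o(\varphi(k)/k)$. The required bound follows.
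\end{proof}

\subsection{Typical integers}
\label{typical}

Let $p$ be a prime and $\nu=v_p(g-1)$. For a nonzero $p$-adic integer $x$, define
$$w_p(x)=\begin{cases}p^{v_p(x)},&\text{if } v_p(x)<\nu;\\[2pt](1-1/p)\,p^{\nu}\,(v_p(x)-\nu+1),&\text{if } v_p(x)\ge\nu.\end{cases}$$
Equivalently, $w_p(x)$ is the mean of $p^{v_p(k)}\,1_{v_p(k)\le v_p(x)}$ over all $k\in\Z_p$ with $k\equiv x\pmod{p^\nu}$. Summing over valuations gives $\int w_p=1+\nu(1-1/p)$, where the Haar measure of $\Z_p$ is $1$. Hence $\prod_p\int w_p$ is the constant $G$ of \eqref{count}. Put
$$F_p(N)=\int_{\Z_p}w_p(x)\,w_p(N-x)\,dx,\qquad\sing(N)=\prod_pF_p(N).$$
Since $w_p\in L^2$ and $w_p\ge1/2$, each $F_p$ is continuous and positive on $\Z_p$. If $p\nmid g-1$, then $w_p(x)=(1-1/p)\sum_{i\ge0}1_{p^i\mid x}$, and so
\begin{equation}
F_p(N)=\Bigl(1-\frac1p\Bigr)^2\sum_{\min(i,j)\le v_p(N)}p^{-\max(i,j)}=\Bigl(1-\frac1{p^2}\Bigr)\sum_{i=0}^{v_p(N)}p^{-i}.
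\label{local}
\end{equation}
In particular $\sing(N)\asymp\sigma(N)/N$.

\begin{theorem}
For every $g\ge2$ we have $R(N)\sim\sing(N)\,N/\kappa(N)^2$ as $N\to\infty$ outside a set of density zero. In base $2$ this reads
$$R(N)\sim\frac{24(\log2)^2}{\pi^2}\cdot\frac{\sigma(N)}{(\log N)^2}.$$
\label{asym}
\end{theorem}

The factor $6\sigma(N)/\pi^2$ that appears in base $2$ also occurs in Ingham's formula for the additive divisor problem \cite{Ingham}. Theorem~\ref{few} shows that the exceptional set cannot be dropped. We need one more consequence of Proposition~\ref{three}.

\begin{lemma}
Fix a positive multiple $Q$ of $g-1$. As $B(N)\to\infty$, the triple $(a,S_1,S_2)\bmod Q$ becomes uniformly distributed on
$$H_N=\{(x,k_1,k_2)\in(\Z/Q\Z)^3\ :\ k_1\equiv x,\ \ k_2\equiv N-x\pmod{g-1}\}.$$
\label{equi}
\end{lemma}

\begin{proof}
The triple always lies in $H_N$, which is a coset of a subgroup. So let $\alpha,\beta,\theta\in Q^{-1}\Z$, and suppose that $e(\theta x+\alpha k_1+\beta k_2)$ is not constant on $H_N$. We must show that $T(\alpha,\beta,\theta)=o(N)$.

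If $(g-1)g^j\theta$ is never an integer, this follows from Proposition~\ref{three}(a). Otherwise $\theta=\theta_1+\theta_2$, where $(g-1)\theta_1\in\Z$ and $g^t\theta_2\in\Z$ for some $t=O_Q(1)$. Replacing $(\alpha,\theta)$ by $(\alpha+\theta_1,\theta_2)$ does not change the character on $H_N$. So we may assume $g^t\theta\in\Z$.

If $\alpha-\beta\notin\Z$, use Proposition~\ref{three}(b). If $\alpha-\beta\in\Z$ and $(g-1)\beta\notin\Z$, use Proposition~\ref{three}(c). In the remaining case, $\alpha k_1+\beta k_2\equiv\beta N\pmod1$ on $H_N$. Then $\theta\notin\Z$, and $|T|=|\sum_{a\le N}e(\theta a)|=O_Q(1)$.
\end{proof}

\begin{proof} (of Theorem~\ref{asym})

Put $R^*(N)=R(N)\kappa(N)^2/N$, and let $\Av$ denote the average over $X<N\le2X$. Since $\sing\gg1$, it suffices to show that $\Av|R^*-\sing|\to0$ as $X\to\infty$. We show that the two functions have the same mean, and that they have a common approximate minorant with nearly that mean.

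\medskip\noindent{\it The means.}
By \eqref{count}, $\sum_{N\le X}R(N)\sim G^2X^2/(2\kappa(X)^2)$. Partial summation gives $\Av R^*\to G^2$. By \eqref{local},
$$\sing(N)=\prod_{p\mid g-1}F_p(N)\prod_{p\nmid g-1}(1-p^{-2})\sum_{d\mid N,\ \gcd(d,g-1)=1}\frac1d .$$
For each fixed $d$ coprime to $g-1$, the average of $1_{d\mid N}\prod_{p\mid g-1}F_p(N)$ tends to $G^2/d$. It is also $O(1/d)$, uniformly in $X$. Dominated convergence gives $\Av\sing\to G^2$.

\medskip\noindent{\it The minorant.}
Fix an integer $z\ge g$, and let $Q=\prod_{p\le z}p^z$. For a triple $(x,k_1,k_2)$ modulo $Q$, put $d_i=\gcd(k_i,Q)$. Define $W=d_1d_2$ if $d_1\mid x$, $d_2\mid N-x$, and neither $k_i$ is divisible by $p^z$ for any $p\le z$. Otherwise put $W=0$. Thus $0\le W\le Q^2$.

Let $\sing_z(N)$ be the mean of $W$ over $H_N$. By the Chinese remainder theorem,
$$\sing_z(N)=\prod_{p\le z}\int_{\Z_p}w_{p,z}(x)\,w_{p,z}(N-x)\,dx .$$
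Here $w_{p,z}$ is the mean that defines $w_p$, with the extra factor $1_{v_p(k)<z}$ inserted. So $0\le w_{p,z}\le w_p$, and $\int(w_p-w_{p,z})=p^{\nu-z}$. Put
$$Y_z(N)=(1+1/z)^{-2}\,\sing_z(N)\prod_{p>z}(1-p^{-2}).$$
By \eqref{local} we have $Y_z\le\sing$. The function $Y_z$ is periodic, and its mean $\overline{Y_z}$ tends to $G^2$ as $z\to\infty$.

\medskip\noindent{\it Comparison with $R^*$.}
Suppose that neither $k_1$ nor $k_2$ is divisible by $p^z$ for any $p\le z$, and that they share no prime factor larger than $z$. Then $q=k_1k_2/(d_1d_2)$ is coprime to $Q$, and hence to $g$. A pair with $S=(k_1,k_2)$ consists of Niven numbers exactly when $d_1\mid a$, $d_2\mid b$, and $a$ lies in one particular class modulo $q$. Apply Proposition~\ref{resa} with $m=Q$. Summing over the relevant classes modulo $Q$ and over $(k_1,k_2)$, we obtain
$$\frac{R(N)}{N+1}\ge\E\Bigl[\frac{W}{S_1S_2}\,1_{\text{no prime $p>z$ divides both $S_1$ and $S_2$}}\Bigr]-o(L^{-2}).$$
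Here $W$ is evaluated at $(a,S_1,S_2)$, and the quotient is read as $0$ when $W=0$.

Fix $z'>z$. Let $\rho(N)$ be the probability that $\max(S_1,S_2)>(1+1/z)\kappa(N)$, or that some prime $p>z'$ divides both $S_1$ and $S_2$. Apply Lemma~\ref{equi} with the modulus $Q\prod_{z<p\le z'}p$. As $B(N)\to\infty$, we get
\begin{equation}
R^*(N)\ge(1+1/z)^{-2}\,\sing_z(N)\prod_{z<p\le z'}(1-p^{-2})-Q^2\rho(N)-o(1)\ge Y_z(N)-Q^2\rho(N)-o(1).
\label{fatou}
\end{equation}

To bound $\Av\rho$, let $g^\Lambda$ be the least power of $g$ exceeding $2X$. Up to a constant factor, $\Av\rho$ is at most the probability of the same event, with $\kappa(X)$ in place of $\kappa(N)$, for independent uniform $a,b\in[0,g^\Lambda)$. Now $s(a)$ and $s(b)$ are independent, and each is a sum of $\Lambda$ independent uniform digits, with mean $\kappa(X)+O(1)$. So the first part of the event has probability $o(1)$, by Chebyshev's inequality. For the second part, Fourier inversion gives
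$$\Prob(p\mid s(a))\le\frac1p\sum_{h\bmod p}e^{-\gamma\Lambda\|h/p\|^2}\ll\frac1p+\frac1{\sqrt\Lambda}.$$
Unless $a=b=0$, only primes $p\le g\Lambda$ can occur, and there are $O(\Lambda/\log\Lambda)$ of them. Squaring and summing over $p>z'$ gives $\Av\rho\ll1/z'+o(1)$.

\medskip\noindent{\it Conclusion.}
For each fixed bound, the integers $N$ with $B(N)$ below that bound have density zero. Also $Y_z$ is bounded and $z'$ is arbitrary. So \eqref{fatou} implies that $\Av\max(Y_z-R^*,0)\to0$. Since
$$|R^*-\sing|\le(R^*-Y_z)+2\max(Y_z-R^*,0)+(\sing-Y_z),$$
we conclude that $\limsup_{X\to\infty}\Av|R^*-\sing|\le2(G^2-\overline{Y_z})$. Let $z\to\infty$.

For $g=2$, formula \eqref{local} holds at every prime. So $\sing(N)=6\sigma(N)/(\pi^2N)$, which gives the last assertion.
\end{proof}

\section{Future work}
\label{future}

Since $N_0$ is computable, the integers that are not sums of two Niven numbers can in principle be listed in any given base. We have not worked out a numerical value of $N_0$, and the value given by our proof is likely to be too large for a direct search.

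\begin{openproblem}
Find all the exceptions in bases $2$ and $10$.
\end{openproblem}

Theorems~\ref{main} and~\ref{few} determine the minimal order of $R(N)$ up to a factor of the form $(\log\log\log N)^{o(1)}$. We have not determined the maximal order.

\begin{openproblem}
How large can $R(N)(\log N)^2/N$ be?
\end{openproblem}

The automaton needs both summands to be written in the same base.

\begin{openproblem}
Is every large integer the sum of a base-$2$ Niven number and a base-$3$ Niven number?
\end{openproblem}

\section{Moral}
\label{moral}

An automaton that guesses the summands is useful even when no automaton recognizes the set they come from. If every short input allows a few interchangeable runs, then counting the runs gives estimates for each $N$ individually, and such estimates are what a problem with two summands requires.

\end{document}
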